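\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbf R}
\newcommand{\m}{\mathfrak m}
\newcommand{\act}{\mathcal A}
\newcommand{\mean}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Hamiltonian curvature and displacement interpolations]{Hamiltonian curvature along arbitrary displacement interpolations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
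P.~Lee proved a differential inequality relating the curvature of a Hamiltonian system on a closed manifold to the entropy of smooth displacement interpolations. We turn it into an identity that holds along the trajectories of arbitrary displacement interpolations, with no compactness, growth or completeness assumption. For Tonelli Lagrangians we show that its curvature term is optimal, and that lower curvature bounds are equivalent to Brunn--Minkowski inequalities. We then prove that a closed manifold carrying an autonomous Tonelli Hamiltonian of non-negative weighted curvature is finitely covered by the product of a torus and a simply connected manifold. In particular, this form of the Cheeger--Gromoll theorem holds for all closed Finsler manifolds of non-negative Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

Optimal transportation detects curvature through the motion of measures. Let $L$ be a Lagrangian on an $n$-dimensional manifold $M$. The action of a curve $\gamma:[t_0,t_1]\to M$ and the associated cost are
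\begin{equation}\label{cost}
\act(\gamma)=\int_{t_0}^{t_1}L(t,\gamma,\dot\gamma)\,dt,\qquad c(x,y)=\inf_{\gamma(t_0)=x,\ \gamma(t_1)=y}\act(\gamma).
\end{equation}
Given two probability measures, one finds a coupling of least total cost and lets the mass travel along minimizing curves. The resulting path of measures $\mu_t$ is a displacement interpolation \cite{Mc}. When $L$ is the kinetic energy of a Riemannian metric, convexity of the entropy along these paths characterizes non-negative Ricci curvature \cite{OV,CMS,RS}. Related results hold for Finsler metrics \cite{Oh1} and for the Ricci flow \cite{To,Lo}.

Lee \cite[Theorem 2.2]{Le} found one inequality behind these convexity statements. Let $\F(t)$ be the entropy of $\mu_t$ relative to a time-dependent volume $\m_t$. Let $\R$ be the curvature of the Hamiltonian system in the sense of Agrachev and Gamkrelidze \cite{AG}, let $v$ be the volume distortion of $\m_t$, and let $D$ be the derivative along the Hamiltonian flow. Then, for every function $b(t)$,
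\begin{equation}\label{lee}
\ddot\F+b\dot\F+\frac{nb^2}{4}\geq\int\big(\tr\R-D^2v-b\,Dv\big)\,d\Pi,
\end{equation}
where $\Pi$ is the distribution of the trajectories. Lee assumes that $M$ is closed and that the interpolation comes from a smooth solution of the Hamilton--Jacobi equation on all of $M$. Optimal maps are in general not of this kind, and the non-smooth case is anticipated but not treated in \cite{Le}. A converse with $b=0$ is given in \cite[Theorem 7.3]{Le}.

Ohta \cite{Oh2} later introduced weighted curvatures $\Ric_N$ for autonomous Hamiltonians, proved comparison theorems for them, and discussed their role in optimal transportation. Yang \cite{Ya} treated $C^2$ interpolations in $\Real^n$, and Rizzi and Schiavoni Piazza \cite{RSP} treated linear quadratic costs. The closest work without regularity assumptions is that of Assouline \cite{As1}; see also \cite{AM}. It concerns autonomous Lagrangians with free travel time, so that only one energy level is involved. In that setting he characterized curvature bounds by entropy convexity and deduced a Brunn--Minkowski inequality. He left open whether this inequality implies the curvature bound for arbitrary Lagrangians. That implication is known for weighted Riemannian manifolds \cite{MPR} and for magnetic Lagrangians \cite{As2}.

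In this paper we first remove the hypotheses of (\ref{lee}) and compute the difference between its two sides (Theorem \ref{main}). We then show that its right hand side cannot be improved (Theorem \ref{optimal}). Lower bounds on $\Ric_N$ turn out to be equivalent to Brunn--Minkowski inequalities for all time-dependent Tonelli Lagrangians (Theorem \ref{equiv}). The same argument gives the reverse implication in Assouline's setting, whenever short extremals are the unique minimizers (Theorem \ref{free}). Finally, we apply the identity to the interpolations generated by weak KAM solutions, which are not known in advance to be smooth. This yields a structure theorem for closed manifolds on which the entropy is displacement convex (Theorem \ref{structure}). To our knowledge it is new even for Finsler metrics.

Section \ref{MR} contains the precise statements. Section \ref{CURV} recalls the curvature, and Section \ref{GRAPH} describes the regularity of optimal families of trajectories. The theorems are proved in Sections \ref{PMAIN}--\ref{PSTR}, and Section \ref{FINS} deals with Finsler manifolds.

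\section{Main Results}\label{MR}

Manifolds have no boundary. We call $L$ \emph{regular} if it is smooth on an open set $\cU\subset\Real\times TM$, the Hessian $L_{\dot x\dot x}$ is positive definite, and $L_{\dot x}$ is injective on each fibre of $\cU$. The Legendre transform then maps $\cU$ diffeomorphically onto an open set $\Omega\subset\Real\times T^*M$, on which the Hamiltonian $H$ is smooth. We write $\Phi_{t,s}$ for its local flow, $\pi:T^*M\to M$ for the projection, and $D=\partial_t+\vec H$. Besides the Lagrangians of \cite{Le}, this class contains Finsler energies away from the zero section and the Lorentzian Lagrangians $-|\dot x|^q/q$, $0<q<1$, on the open future cone.

A \emph{trajectory} is a solution $\xi:[t_0,t_1]\to T^*M$ of Hamilton's equations with graph in $\Omega$. We always write $\gamma=\pi\circ\xi$, and we topologize trajectories by their initial values. A piecewise smooth curve $\beta$ is \emph{admissible} if $(t,\beta,\dot\beta)\in\cU$ for all one-sided velocities. A set $\Gamma$ of trajectories is \emph{monotone} if
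\begin{equation}\label{mono}
\sum_{i=1}^k\act(\gamma_i)\leq\sum_{i=1}^k\act(\beta_i)
\end{equation}
whenever $\xi_1,\dots,\xi_k\in\Gamma$, $\xi_{k+1}=\xi_1$, and $\beta_i$ is an admissible curve from $\gamma_i(t_0)$ to $\gamma_{i+1}(t_1)$. By a \emph{displacement interpolation} we mean the family of laws $\mu_t$ of $\gamma(t)$ under a Borel probability measure $\Pi$ concentrated on a monotone set. It is \emph{compactly supported} if $\Pi$ is.

We call $L$ \emph{Tonelli} if, in addition, the following hold:
\begin{itemize}
\item $M$ is connected and $\cU=I\times TM$ for an open interval $I$;
\item $L$ is superlinear with respect to a complete Riemannian metric, uniformly in $x$ and locally uniformly in $t$;
\item the Hamiltonian flow is complete on $I$.
\end{itemize}
In this case minimizers in (\ref{cost}) exist and are projections of trajectories, and the cost is continuous. Minimizing trajectories with endpoints in a compact set form a compact set. See \cite{Ma,BB}; the arguments there apply to non-compact $M$, since curves of bounded action have bounded length. Every optimal coupling of finite cost is cyclically monotone and lifts to a displacement interpolation in the above sense \cite[Chapters 5 and 7]{Vi}. If $M$ is closed, all of these are compactly supported.

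Let $\m_t$ be measures whose densities are positive and smooth in $(t,x)$. The curvature $\R$ and the volume distortion $v$ are recalled in Section \ref{CURV}. Following \cite{Oh2}, we put
\[
\Ric_\infty=\tr\R-D^2v,\qquad \Ric_N=\Ric_\infty-\frac{(Dv)^2}{N-n}.
\]
For $N=n$ the fraction is read as $0$ if $Dv=0$ and as $+\infty$ otherwise. Functions on $\Omega$ are evaluated at $(t,\xi(t))$ unless stated otherwise. The entropy is $\F(t)=\int\log\rho_t\,d\mu_t$ if $\mu_t=\rho_t\m_t$, and $\F(t)=+\infty$ if $\mu_t$ is not absolutely continuous.

\begin{thm}\label{main}
Let $L$ be regular. Let $\mu_t$, $t\in[t_0,t_1]$, be a displacement interpolation which is absolutely continuous for at least one $t$.
\begin{enumerate}
\item We have $\mu_t=\rho_t\m_t$ for all $t\in(t_0,t_1)$. Along $\Pi$-almost every trajectory there are a function $\ell$ and a symmetric matrix $S$, both smooth on $(t_0,t_1)$, such that
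\begin{equation}\label{pointwise}
\dot S+S^2+\R=0,\qquad \dot\ell=-\tr S-Dv,\qquad \ddot\ell=|S|^2+\Ric_\infty.
\end{equation}
For each $t\in(t_0,t_1)$, almost surely $\ell(t)=\log\rho_t(\gamma(t))$. If $\mu_{t_i}$ is absolutely continuous, then almost surely $\ell$ extends smoothly to $t_i$ and $\ell(t_i)\leq\log\rho_{t_i}(\gamma(t_i))$.
\item Suppose that the interpolation is compactly supported and that $\F$ is finite at some time. Then $\F:[t_0,t_1]\to(-\infty,\infty]$ is continuous. On $(t_0,t_1)$ it is finite and $C^\infty$, and for every function $b(t)$,
\begin{equation}\label{identity}
\ddot\F+b\dot\F+\frac{nb^2}{4}=\int\big(\tr\R-D^2v-b\,Dv\big)\,d\Pi+\int\Big|S-\frac b2\,\mathrm{Id}\Big|^2d\Pi.
\end{equation}
\end{enumerate}
\end{thm}

Here $|\cdot|$ is the Hilbert--Schmidt norm. Thus, for a Tonelli Lagrangian on a closed manifold, (\ref{lee}) holds with classical derivatives at every interior time of every interpolation whose entropy is not identically infinite.

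\begin{rem}
In the applications of \cite{Le} to the Ricci flow, the reference measure contains a factor $e^{-k(t)u}$, where $u$ solves the Hamilton--Jacobi equation. This adds $k(t)\int u\,d\mu_t$ to the entropy. Even if $u$ is not smooth, it changes along each trajectory by the action. The added term therefore has the same time derivatives as in the smooth case.
\end{rem}

In the next two theorems, $[t_0,t_1]$ ranges over all compact subintervals of $I$.

\begin{thm}\label{optimal}
Let $L$ be Tonelli, let $K:\Omega\to\Real$ be continuous, and let $b$ be a function of $t$. The inequality
\[
\ddot\F+b\dot\F+\frac{nb^2}{4}\geq\int K\,d\Pi
\]
holds along all compactly supported interpolations of finite entropy if and only if $K\leq\tr\R-D^2v-b\,Dv$ on $\Omega$.
\end{thm}

Curvature bounds can also be read off from volumes of sets. Fix a continuous $K:\Omega\to\Real$, a trajectory $\xi$, and a time $t=(1-\lambda)t_0+\lambda t_1$ with $0<\lambda<1$. For finite $N\neq0$, let $\sigma_0,\sigma_1$ solve
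\begin{equation}\label{sigma}
\ddot\sigma_i+\frac KN\,\sigma_i=0,\qquad\sigma_i(t_j)=\delta_{ij}.
\end{equation}
If this differential equation has a non-zero solution with two zeros in $[t_0,t_1]$, we put $\sigma_i(t)=+\infty$ instead. Let $\psi$ solve $\ddot\psi=-K$ with $\psi(t_0)=\psi(t_1)=0$. For $a_0,a_1>0$ define
\[
\mean^\xi_t(a_0,a_1)=
\begin{cases}
\big(\sigma_0(t)\,a_0^{1/N}+\sigma_1(t)\,a_1^{1/N}\big)^N&\text{if $N$ is finite},\\
e^{\psi(t)}\,a_0^{1-\lambda}a_1^{\lambda}&\text{if }N=\infty.
\end{cases}
\]
This function is homogeneous of degree one and non-decreasing in each variable. For $K=0$ it is the usual mean of order $1/N$.

\begin{thm}\label{equiv}
Let $L$ be Tonelli, let $K:\Omega\to\Real$ be continuous, and let $N\in(-\infty,0)\cup[n,\infty]$. The following are equivalent.
\begin{enumerate}
\item $\Ric_N\geq K$ on $\Omega$.
\item For every displacement interpolation with absolutely continuous endpoints and every $t\in(t_0,t_1)$, almost surely
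\[
\frac1{\rho_t(\gamma(t))}\geq\mean_t^\xi\Big(\frac1{\rho_{t_0}(\gamma(t_0))},\frac1{\rho_{t_1}(\gamma(t_1))}\Big).
\]
\item For all compact sets $A_0,A_1\subset M$ of positive measure and every $t\in(t_0,t_1)$,
\[
\m_t\big(Z_t(A_0,A_1)\big)\geq\inf_\xi\,\mean_t^\xi\big(\m_{t_0}(A_0),\m_{t_1}(A_1)\big).
\]
Here $\xi$ ranges over the minimizing trajectories from $A_0$ to $A_1$, and $Z_t(A_0,A_1)$ is the set of their positions $\gamma(t)$.
\end{enumerate}
If $N\geq n$, these are also equivalent to:
\begin{enumerate}
\item[(4)] $\ddot\F\geq\dot\F^2/N+\int K\,d\Pi$ along all compactly supported interpolations of finite entropy.
\end{enumerate}
\end{thm}

In the metric setting, condition (4) comes from \cite{EKS}, variable lower bounds were studied in \cite{Ket}, and negative $N$ in \cite{Oh4}. The coefficients $\sigma_i$ are attained. Indeed, for $H=\frac12(|p|^2+|x|^2)$ on $\Real^n$ with Lebesgue measure, $K=N=n$ and $t_1-t_0<\pi$, balls give equality in (3). The proof also shows that (3) fails for every $K$ when $0<N<n$.

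We next turn to the setting of \cite{As1}. Let $L$ be autonomous and Tonelli, let $n\geq2$, let $\m$ be independent of time, and assume that $H_p\neq0$ on $\Sigma=\{H=0\}$. The action is now minimized over curves of arbitrary duration. We assume:
\begin{itemize}
\item[(U)] locally uniformly in $\zeta\in\Sigma$, for all small $s>0$ the curve $t\mapsto\pi\Phi_{t,0}(\zeta)$, $|t|\leq s$, is the only minimizer between its endpoints.
\end{itemize}
This holds, for instance, if $M$ is closed and $H(x,du)<0$ for some smooth $u$, because the minimizers are then reparametrized minimizing geodesics of a Finsler metric \cite{CIPP}. Compare also \cite[Lemma 2.9]{As1}.

\begin{thm}\label{free}
In this setting, let $K\in\Real$ and $N\in[n,\infty]$. Let $\beta$ be a function which is continuous near $0$, with $\beta(s)=1+Ks^2/8+o(s^2)$. Assume that for all compact sets $A_0,A_1$ of positive measure, the set $Z$ of midpoints in time of the minimizers from $A_0$ to $A_1$ satisfies
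\[
\m(Z)\geq\inf_s\beta(s)\cdot\Big(\tfrac12\m(A_0)^{1/N}+\tfrac12\m(A_1)^{1/N}\Big)^N.
\]
Here $s$ ranges over the durations of these minimizers, and the mean is geometric if $N=\infty$. Then for every local smooth solution $u$ of $H(x,du)=0$, the vector field $V=H_p(x,du)$ satisfies
\begin{equation}\label{bochner}
V(\diver_\m V)+\frac{(\diver_\m V)^2}{N-1}+K\leq0.
\end{equation}
\end{thm}

By \cite[Theorem 1]{As1}, inequality (\ref{bochner}) is Assouline's condition $\mathrm{CD}(K,N)$. The usual midpoint distortion coefficients, $\cos^{1-N}\big(\frac s2\sqrt{K/(N-1)}\big)$ and $e^{Ks^2/8}$, have the required expansion. So Theorem \ref{free} is a converse to his Brunn--Minkowski inequality \cite[Theorem 2]{As1}.

Our last theorem describes non-negative curvature on closed manifolds. Let $\alpha$ be Mather's function on $H^1(M;\Real)$. Thus $\alpha([\omega])$ is the constant for which $H(x,\omega+du)=\alpha([\omega])$ has a weak KAM solution $u$ \cite{Fa}.

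\begin{thm}\label{structure}
Let $L$ be an autonomous Tonelli Lagrangian on a closed manifold $M$ of dimension $n\geq2$. Assume that for some smooth $w:T^*M\to\Real$ and some $e_0\in[-\infty,\infty)$,
\begin{equation}\label{hyp}
\tr\R-D^2w\geq0\quad\text{on }\{H>e_0\}.
\end{equation}
\begin{enumerate}
\item If $\omega$ is a closed one-form with $\alpha([\omega])>e_0$, then the corresponding weak KAM solution is smooth and unique up to an additive constant.
\item A finite cover of $M$ is diffeomorphic to $\T^k\times W$, where $W$ is closed and simply connected. In particular $\pi_1(M)$ is virtually abelian and $b_1(M)\leq n$.
\item If $b_1(M)=n$, then there are a diffeomorphism $M\cong\Real^n/\Z^n$ and a smooth function $f$ such that $H(x,p)=\alpha(p-df(x))$ on $\{H>e_0\}$.
\end{enumerate}
\end{thm}

By Theorem \ref{optimal}, if the entropy relative to a fixed volume is convex along all displacement interpolations, then (\ref{hyp}) holds with $w=v$ and $e_0=-\infty$. The choice $w=0$ involves no reference measure at all.

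\begin{cor}\label{finsler}
Let $(M,F)$ be a closed connected Finsler manifold of dimension $n\geq2$, not necessarily reversible. Assume that its Ricci curvature is non-negative, or that $\Ric_\infty\geq0$ for some smooth volume. Then a finite cover of $M$ is diffeomorphic to $\T^k\times W$ with $W$ closed and simply connected. If $b_1(M)=n$, then $(M,F)$ is a torus with a translation invariant norm. If $M$ is aspherical, then it is finitely covered by such a torus.
\end{cor}

The Riemannian case is due to Bochner and to Cheeger and Gromoll \cite{CG}. For Finsler manifolds of non-negative weighted curvature, Ohta \cite{Oh3} showed that one line splits off diffeomorphically. He noted that it is unclear whether this splitting can be iterated, and obtained a Betti number estimate for Berwald spaces; see also \cite{Ke}. We avoid iteration by producing the whole torus factor from one weak KAM solution with an irrational rotation vector. Weak KAM theory has been combined with Riemannian Ricci bounds before, in \cite{Le2,CW}.

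\section{Curvature and the Riccati Equation}\label{CURV}

We recall the canonical frames of \cite{AG} and \cite[Section 3]{Le} in matrix form.

\begin{lem}\label{normal}
Consider a linear system $\dot x=Ax+Gp$, $\dot p=-Bx-A^Tp$ with smooth coefficients, where $B$ and $G$ are symmetric and $G>0$. Define a symmetric matrix $\Theta$ by
\[
2G\Theta G=\dot G-AG-GA^T.
\]
Let $X$ solve $\dot X=(A+G\Theta)X$ with $XX^T=G$ at one time. Then $XX^T=G$ at all times. The symplectic substitution $x=Xq$, $p=\Theta Xq+X^{-T}r$ turns the system into
\begin{equation}\label{jacobi}
\dot q=r,\qquad\dot r=-\R q,
\end{equation}
where $\R=X^T(\dot\Theta+B+\Theta A+A^T\Theta+\Theta G\Theta)X$ is symmetric.
\end{lem}

\begin{proof}
Both $XX^T$ and $G$ solve the linear equation $\dot Y=(A+G\Theta)Y+Y(A+G\Theta)^T$, so they agree. Substituting, and using $GX^{-T}=X$, gives (\ref{jacobi}).
\end{proof}

We apply this to the linearization of Hamilton's equations along a trajectory, where $A=H_{px}$, $B=H_{xx}$ and $G=H_{pp}$. The vectors $\partial_{r_i}$ and $-\partial_{q_i}$, pulled back by the flow, form a canonical frame. Such a frame is determined by the flow, the symplectic form and the vertical spaces $\ker d\pi$, up to a constant orthogonal matrix \cite[Proposition 3.1]{Le}. The following objects are therefore independent of the chart.

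The matrix $\R$ represents the \emph{curvature}. The subspace $\{r=0\}$ is the \emph{horizontal space}. In a chart it is the graph of $\Theta$, which is a smooth function of $(t,x,p)$. The columns of $X$ form a basis of $T_{\gamma(t)}M$ which is orthonormal for $H_{pp}^{-1}$. The \emph{volume distortion} is $v=\log\m_t(X_1,\dots,X_n)$. If $\m_t=e^{\phi}dx$ in a chart, then $v=\phi+\frac12\log\det H_{pp}$.

A Lagrangian subspace carried by the linearized flow is spanned by the columns of $(Q,\dot Q)$, where $\ddot Q+\R Q=0$. As long as $Q$ is invertible, the subspace is the graph of the symmetric matrix $S=\dot QQ^{-1}$, and
\begin{equation}\label{riccati}
\dot S+S^2+\R=0,\qquad\frac d{dt}\log|\det Q|=\tr S.
\end{equation}
The subspace is horizontal exactly when $S=0$. We need the following standard bound.

\begin{lem}\label{bound}
Let $S$ be a symmetric solution of the Riccati equation in (\ref{riccati}) on $(t_0,t_1)$. If $\R\geq-\kappa^2$ with $\kappa\geq0$, then
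\[
-\kappa-\frac1{t_1-t}\leq S(t)\leq\kappa+\frac1{t-t_0}.
\]
\end{lem}

\begin{proof}
For a fixed unit vector $e$, the function $s=\langle Se,e\rangle$ satisfies $\dot s\leq\kappa^2-s^2$. If $s(t)>\kappa$, then $s>\kappa$ on $(t_0,t]$, and $1/(s-\kappa)$ has derivative at least $1$ there. Hence $1/(s(t)-\kappa)\geq t-t_0$. The lower bound follows by reversing time.
\end{proof}

\section{Optimal Transportation and Lipschitz Graphs}\label{GRAPH}

For a set $\Gamma$ of trajectories, let $\Gamma_t=\{\gamma(t):\xi\in\Gamma\}$. The first assertion below is a form of Mather's graph theorem; see \cite{Ma,BB} and \cite[Chapter 8]{Vi}. We derive both assertions from one local inequality. No potential and no regularity of the cost are needed.

\begin{lem}\label{graph}
Let $L$ be regular, let $\Gamma$ be compact and monotone, and let $t\in(t_0,t_1)$.
\begin{enumerate}
\item The map $\xi\mapsto\gamma(t)$ is injective on $\Gamma$. The section $\eta_t:\Gamma_t\to T^*M$ given by $\eta_t(\gamma(t))=\xi(t)$ is locally Lipschitz.
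\item Almost every $x\in\Gamma_t$ is a density point at which $\eta_t$ is differentiable and the image of its differential is a Lagrangian subspace.
\end{enumerate}
\end{lem}

\begin{proof}
We work in a chart around a point of $\Gamma_t$. Let $\chi$ be a smooth function supported in a short interval around $t$, with $\chi(t)=1$. For $\xi\in\Gamma$ with $\xi(t)=(x,p)$, put $\gamma^z(s)=\gamma(s)+\chi(s)(z-x)$. Since $\Gamma$ is compact, these curves are defined and admissible for all $x$ and $z$ in a small ball. By the first variation formula, replacing $\gamma$ by $\gamma^z$ increases the action on $[t_0,t]$ by at most $p\cdot(z-x)+C|z-x|^2$. It increases the action on $[t,t_1]$ by at most $-p\cdot(z-x)+C|z-x|^2$. The constant $C$ is uniform.

Take $\xi_1,\dots,\xi_k\in\Gamma$ with $\xi_i(t)=(x_i,p_i)$ and points $z_i$, where all $x_i$ and $z_i$ lie in the ball. Let $\beta_i$ follow $\gamma_i^{z_i}$ until time $t$ and $\gamma_{i+1}^{z_i}$ afterwards. Then (\ref{mono}) gives
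\begin{equation}\label{key}
\sum_i\big[p_i\cdot(z_i-x_i)-p_{i+1}\cdot(z_i-x_{i+1})\big]+C\sum_i\big[|z_i-x_i|^2+|z_i-x_{i+1}|^2\big]\geq0.
\end{equation}

First let $k=2$, with $x_1,x_2$ near the centre of the ball and $p_1\neq p_2$. For a small $d>|x_1-x_2|$ choose
\[
z_1=x_1-d\,\frac{p_1-p_2}{|p_1-p_2|},\qquad z_2=x_1.
\]
The first sum in (\ref{key}) equals $(p_1-p_2)\cdot(z_1-z_2)=-d\,|p_1-p_2|$, and the second is at most $6d^2$. Letting $d\downarrow|x_1-x_2|$, we get $|p_1-p_2|\leq6C|x_1-x_2|$. This proves (1).

Next, the choice $z_i=x_{i+1}$ in (\ref{key}) gives
\begin{equation}\label{cycle}
\sum_ip_i\cdot(x_{i+1}-x_i)+C\sum_i|x_{i+1}-x_i|^2\geq0.
\end{equation}
By the theorems of Lebesgue and Rademacher, almost every $x\in\Gamma_t$ is a density point at which $p=\eta_t(x)$ has a derivative $E$. Let $y_1,\dots,y_k$ be the vertices of a closed polygon in $\Real^n$. As $\eps\to0$ we can choose $x_i=x+\eps y_i+o(\eps)$ in $\Gamma_t$, and then $p_i=p+\eps Ey_i+o(\eps)$. The constant $p$ does not contribute to (\ref{cycle}). Dividing by $\eps^2$, we obtain
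\[
\sum_iEy_i\cdot(y_{i+1}-y_i)+C\sum_i|y_{i+1}-y_i|^2\geq0.
\]
Inscribing finer and finer polygons in a smooth loop gives $\oint Ey\cdot dy\geq0$. This holds for both orientations of every loop, so $E$ is symmetric. This proves (2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{PMAIN}

As in \cite{CMS}, we express the densities through Jacobi fields. We start from an interior time, where Lemma \ref{graph} applies.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume first that $\Pi$ is a finite measure concentrated on a compact monotone set $\Gamma$. Fix $\tau\in(t_0,t_1)$ and define
\[
\varphi_t=\pi\circ\Phi_{t,\tau}\circ\eta_\tau:\Gamma_\tau\to\Gamma_t.
\]
For every $t\in[t_0,t_1]$ this map is locally Lipschitz and pushes $\mu_\tau$ forward to $\mu_t$. For interior $t$ it has the locally Lipschitz inverse $\pi\circ\Phi_{\tau,t}\circ\eta_t$.

Let $\mu_s$ be absolutely continuous, and let $Y\subset\Gamma_\tau$ be a compact null set. Then $\varphi_s(Y)$ is null, so $\mu_\tau(Y)\leq\mu_s(\varphi_s(Y))=0$. Hence $\mu_\tau$ is absolutely continuous, and this holds for every interior $\tau$.

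Let $x\in\Gamma_\tau$ be as in Lemma \ref{graph}(2). Carry the image of $d\eta_\tau(x)$ along the trajectory through $\eta_\tau(x)$, and represent it by a matrix solution $Q$ with $Q(\tau)=\mathrm{Id}$. Then $Q(t)$ is the matrix of $d\varphi_t(x)$ in the bases $X(\tau)$ and $X(t)$. For each interior $t$, the ratio $|\varphi_t(x')-\varphi_t(x)|/|x'-x|$ is bounded away from zero for $x'\in\Gamma_\tau$ near $x$. Since $x$ is a density point, $Q(t)$ is invertible. Thus $S=\dot QQ^{-1}$ is defined and symmetric on all of $(t_0,t_1)$.

The Jacobian of $\varphi_t$ with respect to $\m_\tau$ and $\m_t$ is $J_t=e^{v(t)-v(\tau)}\det Q(t)$. We have $\rho_\tau(x)>0$ for $\mu_\tau$-almost every $x$, and we define
\[
\ell(t)=\log\rho_\tau(x)-\log J_t(x).
\]
Then (\ref{pointwise}) follows from (\ref{riccati}).

Suppose that $\mu_t=\rho_t\m_t$, where $t\in[t_0,t_1]$. For compact $Y\subset\Gamma_\tau$, the area formula gives
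\[
\int_Y\rho_\tau\,d\m_\tau\leq\mu_t(\varphi_t(Y))\leq\int_Y(\rho_t\circ\varphi_t)\,J_t\,d\m_\tau,
\]
with equalities when $\varphi_t$ is injective. So $\rho_\tau\leq(\rho_t\circ\varphi_t)J_t$ almost everywhere on $\Gamma_\tau$, with equality for interior $t$. At an endpoint this forces $J_{t_i}>0$ almost surely, so $\ell$ extends smoothly to $t_i$. This gives the stated relations between $\ell$ and $\rho_t$.

In general, $\Pi$ is concentrated on an increasing union of compact monotone sets $\Gamma^j$. The above applies to each restriction $\Pi|_{\Gamma^j}$, so $\mu_t$ is absolutely continuous for interior $t$. For such $t$ the map $\xi\mapsto\gamma(t)$ is injective on the union. Hence the law of $\gamma(t)$ under $\Pi|_{\Gamma^j}$ has density $\rho_t$ on $\Gamma_t^j$. At an absolutely continuous endpoint its density is at most $\rho_{t_i}$. It remains to define $S$ and $\ell$ on $\Gamma^j\setminus\Gamma^{j-1}$ by the construction for $\Gamma^j$.
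\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
On the support of $\Pi$, the quantities $\R$ and $v$ and each of their time derivatives are bounded. By Lemma \ref{bound} and (\ref{pointwise}), each derivative of $\ell$ of positive order is bounded on compact subintervals of $(t_0,t_1)$, uniformly in $\xi$. For interior $t$ we have $\F(t)=\int\ell(t)\,d\Pi$, and $\F(t)>-\infty$ because $\mu_t$ has compact support. So $\F$ is finite at all interior times or at none.

Lemma \ref{bound} also gives $\dot\ell\leq C$ near $t_0$. By part (1), $\F(t)\leq\F(t_0)+C(t-t_0)$ there. Likewise $\F(t)\leq\F(t_1)+C(t_1-t)$ near $t_1$. Hence $\F$ is finite on $(t_0,t_1)$. The same inequalities and the lower semicontinuity of the entropy give continuity at the endpoints.

We may now differentiate under the integral any number of times. In particular,
\begin{equation}\label{derivs}
\dot\F=-\int(\tr S+Dv)\,d\Pi,\qquad\ddot\F=\int(|S|^2+\Ric_\infty)\,d\Pi.
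\end{equation}
Since $|S-\frac b2\mathrm{Id}|^2=|S|^2-b\tr S+nb^2/4$, we obtain (\ref{identity}).
\end{proof}

\section{Proof of Theorems \ref{optimal} and \ref{equiv}}\label{PEQ}

In this section $L$ is Tonelli. We first construct interpolations with prescribed $S$, in the manner of \cite{RS} and \cite[Theorem 7.3]{Le}.

\begin{lem}\label{short}
Let $(\tau,\zeta)\in\Omega$ and $\theta\in\Real$, and let $\eps>0$ be small. On $[\tau-\eps,\tau+\eps]$, the trajectory $\xi$ with $\xi(\tau)=\zeta$ projects to the only minimizer between its endpoints. Moreover, there are compactly supported interpolations of finite entropy on this interval whose supports shrink to $\xi$, and for which
\[
\dot\F(\tau)\to-n\theta-Dv(\tau,\zeta),\qquad\ddot\F(\tau)\to n\theta^2+\Ric_\infty(\tau,\zeta).
\]
\end{lem}

\begin{proof}
Choose a smooth function $f$ near $x=\pi(\zeta)$ such that $df(x)=\zeta$ and the tangent space to the graph of $df$ at $\zeta$ has $S=\theta\,\mathrm{Id}$. The method of characteristics gives a smooth solution of $\partial_tu+H(t,x,du)=0$ with $u(\tau,\cdot)=f$, defined on a ball $U$ around $x$ for times near $\tau$. The action of a curve in $U$ is at least the increment of $u$ along it, with equality only for characteristics.

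Two points within distance $O(\eps)$ of $x$ are joined in time $2\eps$ by a curve of action $O(\eps)$. Since $L\geq|\dot x|-C$, the curves between them which leave $U$ have action bounded below by a positive constant when $\eps$ is small. So the minimizers between such points stay in $U$. It follows that the characteristics within distance $\eps$ of $x$ at time $\tau$ are the unique minimizers between their endpoints. Summing the increments of $u$ shows that they satisfy (\ref{mono}).

Let $\mu_\tau$ be the normalized restriction of $\m_\tau$ to the closed ball of radius $\delta<\eps$ around $x$, and move it along the characteristics. Then $\eta_\tau=df$, and the limits follow from (\ref{derivs}) as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Sufficiency follows from (\ref{identity}). Necessity follows from Lemma \ref{short} with $\theta=b(\tau)/2$.
\end{proof}

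\begin{proof}[Proof of Theorem \ref{equiv}]
Minimizing a polynomial of degree at most two gives
\begin{equation}\label{ricN}
\Ric_N=\inf_{\theta\in\Real}\Big(\Ric_\infty+n\theta^2-\frac{(n\theta+Dv)^2}N\Big).
\end{equation}
Take $\theta=\tr S/n$ and use $|S|^2\geq n\theta^2$. By (\ref{pointwise}), condition (1) implies
\begin{equation}\label{ell}
\ddot\ell\geq\dot\ell^2/N+K.
\end{equation}
For $N\geq n$, this and Jensen's inequality give (4). Conversely, (4) implies (1) by Lemma \ref{short} and (\ref{ricN}).

\smallskip
\emph{(1) implies (2).} By Theorem \ref{main}(1) and the monotonicity of $\mean_t^\xi$, it suffices to show that
\begin{equation}\label{goal}
e^{-\ell(t)}\geq\mean_t^\xi\big(e^{-\ell(t_0)},e^{-\ell(t_1)}\big).
\end{equation}
For $N=\infty$ this holds because $\ell+\psi$ is convex. For finite $N$, the function $y=e^{-\ell/N}$ is smooth and positive on $[t_0,t_1]$.

If $N>0$, then (\ref{ell}) reads $\ddot y+Ky/N\leq0$. By Sturm's comparison theorem, no non-zero solution of the equation in (\ref{sigma}) has two zeros in $[t_0,t_1]$. The Dirichlet Green function of $-d^2/dt^2-K/N$ is therefore non-negative. Hence $y\geq\sigma_0y(t_0)+\sigma_1y(t_1)$, which is (\ref{goal}).

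If $N<0$ and the $\sigma_i$ are infinite, the right side of (\ref{goal}) is zero. If they are finite, then $\ddot y+Ky/N\geq0$ gives $y\leq\sigma_0y(t_0)+\sigma_1y(t_1)$ in the same way. Raising this to the power $N$ gives (\ref{goal}).

\smallskip
\emph{(2) implies (3).} Take an interpolation between the normalized restrictions of $\m_{t_0}$ to $A_0$ and of $\m_{t_1}$ to $A_1$. Let $a$ be the infimum in (3). By (2), $a\rho_t\leq1$ almost everywhere. Integrate this over $Z_t(A_0,A_1)$, which carries $\mu_t$.

\smallskip
\emph{(3) implies (1).} As in \cite{MPR,As2}, we test the inequality on small sets near a short extremal. Fix $(\tau,\zeta)\in\Omega$ and $\theta\in\Real$, and shift time so that $\tau=0$. Let $\xi$ be the trajectory through $\zeta$ on $[-\eps,\eps]$, with $\eps$ small. Near $\gamma(-\eps)$, $\gamma(0)$ and $\gamma(\eps)$ use centred charts whose coordinate bases at the origin are $X(-\eps)$, $X(0)$ and $X(\eps)$.

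The boundary value problems
\[
\ddot Q_\pm+\R Q_\pm=0,\qquad Q_\pm(\pm\eps)=\mathrm{Id},\quad Q_\pm(\mp\eps)=0
\]
have unique solutions $Q_\pm(s)=\frac{\eps\pm s}{2\eps}\mathrm{Id}+O(\eps^2)$. The matrices $P_\pm=Q_\pm(0)$ satisfy
\[
P_\pm=\frac12\mathrm{Id}+\int_{-\eps}^\eps\frac{\eps-|s|}2\,\R(s)Q_\pm(s)\,ds=\frac12\mathrm{Id}+\frac{\eps^2}4\R(0)+o(\eps^2).
\]
Therefore
\begin{equation}\label{det}
\log\det(2P_\pm)=\frac{\eps^2}2\tr\R(0)+o(\eps^2).
\end{equation}

By the inverse function theorem, the trajectories near $\xi$ are smoothly parametrized by their endpoints $(x_-,x_+)$. The position of such a trajectory at time $0$ is
\[
P_-x_-+P_+x_++o(|x_-|+|x_+|).
\]
Every minimizing trajectory with endpoints close to those of $\gamma$ is one of these. This follows from the uniqueness in Lemma \ref{short} and the compactness of the set of minimizers.

Let $\mathbb B$ be the closed unit ball of $\Real^n$, and apply (3) at time $0$ to the ellipsoids
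\[
A_\pm=\delta\,e^{\pm\theta\eps}P_\pm^{-1}\mathbb B.
\]
As $\delta\to0$, the set $Z_0(A_-,A_+)$ lies in $(2\delta\cosh(\theta\eps)+o(\delta))\mathbb B$. Dividing by $(2\delta)^n|\mathbb B|$ and passing to the limit gives
\begin{equation}\label{limit}
e^{v(0)}\cosh^n(\theta\eps)\geq\mean_0^\xi(a_-,a_+),\qquad a_\pm=\frac{e^{v(\pm\eps)\pm n\theta\eps}}{\det(2P_\pm)}.
\end{equation}

We now let $\eps\to0$, evaluating all coefficients at $(0,\zeta)$. By (\ref{det}),
\[
\log a_\pm=v\pm(n\theta+Dv)\,\eps-\frac{\eps^2}2\Ric_\infty+o(\eps^2).
\]
The computation used for $P_\pm$ also gives $2\sigma_i(0)=1+K\eps^2/(2N)+o(\eps^2)$ and $\psi(0)=K\eps^2/2+o(\eps^2)$. Hence, for every $N$,
\begin{equation}\label{expand}
\log\mean_0^\xi(a_-,a_+)=v+\frac{\eps^2}2\Big(K-\Ric_\infty+\frac{(n\theta+Dv)^2}N\Big)+o(\eps^2).
\end{equation}
The logarithm of the left side of (\ref{limit}) is $v+n\theta^2\eps^2/2+o(\eps^2)$. Comparing the two expansions and using (\ref{ricN}), we obtain (1).
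\end{proof}

For $0<N<n$ the infimum in (\ref{ricN}) is $-\infty$. The last argument then shows that (3) cannot hold.

\section{The Case of Free Time}

\begin{proof}[Proof of Theorem \ref{free}]
Fix a trajectory $\xi$ in $\Sigma$, and choose a chart in which $\gamma(t)=(0,\dots,0,t)$ for small $t$. The linearized flow acts symplectically on the spaces $T_{\xi(t)}\Sigma/\Real\vec H$. Each class has a unique representative with $\delta x_n=0$. Its components $\delta x_i,\delta p_i$ with $i<n$ are symplectic coordinates, and $\delta p_n=-H_x\cdot\delta x$.

In these coordinates the flow is a linear Hamiltonian system. Evaluating it on vectors with $\delta x=0$ shows that its matrix $G$ is $(H_{p_ip_j})_{i,j<n}$, which is positive definite. Lemma \ref{normal} gives a basis $X_1,\dots,X_{n-1}$ of $T_{\gamma(t)}M/\Real\dot\gamma$ in which the system reads $\ddot q+\bar\R q=0$, with $\bar\R$ symmetric of size $n-1$. Put
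\[
\bar v(t)=\log\m(X_1,\dots,X_{n-1},\dot\gamma).
\]

Consider the map $(\zeta,s)\mapsto(\pi\Phi_{-s,0}(\zeta),\pi\Phi_{s,0}(\zeta))$ near $(\xi(0),\eps)\in\Sigma\times\Real$. Its differential sends $(\lambda\vec H,\delta s)$ to
\[
\big((\lambda-\delta s)\,\dot\gamma(-\eps),\ (\lambda+\delta s)\,\dot\gamma(\eps)\big).
\]
Modulo these directions, it sends a solution $q$ to $(q(-\eps),q(\eps))$. So the map is a local diffeomorphism for small $\eps$. By (U), it parametrizes all minimizers with endpoints near $\gamma(\pm\eps)$.

The midpoint $\pi(\zeta)$ is thus a smooth function of the endpoints. Its partial differentials $P_\pm$ send $\dot\gamma(\pm\eps)$ to $\frac12\dot\gamma(0)$. On the quotients by $\dot\gamma$ they are the matrices $Q_\pm(0)$ of Section \ref{PEQ}, formed with $\bar\R$. Hence (\ref{det}) holds with $\bar\R$ in place of $\R$, in the bases $X_1,\dots,X_{n-1},\dot\gamma$.

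We also have $\log\beta(2\eps)=K\eps^2/2+o(\eps^2)$. The computation (\ref{limit})--(\ref{expand}) therefore applies with $\bar\R$ and $\bar v$. At time $0$ it gives
\[
\tr\bar\R-\ddot{\bar v}-\frac{\dot{\bar v}^2}{N-n}\geq K.
\]
If $N=n$, this means that $\dot{\bar v}=0$ and the fraction is omitted.

Now let $\xi$ lie in the graph of $du$. The tangent space of this graph lies in $T\Sigma$ and contains $\vec H$. It defines a Lagrangian subspace of the quotient, given by a symmetric matrix $S$ of size $n-1$. Since the flow of $V$ preserves $V$, differentiating its Jacobian gives $\diver_\m V=\tr S+\dot{\bar v}$ along $\gamma$. By (\ref{riccati}) and the Cauchy--Schwarz inequality,
\begin{align*}
V(\diver_\m V)=-|S|^2-\tr\bar\R+\ddot{\bar v}
&\leq-\frac{(\tr S)^2}{n-1}-\frac{\dot{\bar v}^2}{N-n}-K\\
&\leq-\frac{(\diver_\m V)^2}{N-1}-K.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{PSTR}

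Throughout this section we assume the hypotheses of Theorem \ref{structure} and fix a smooth volume $\m$. The letter $c$ now denotes a cohomology class. The function $\alpha$ is convex and superlinear \cite{Ma}, so
\[
\cC=\{c\in H^1(M;\Real):\alpha(c)>e_0\}
\]
is the complement of a compact convex set, possibly empty.

We use the weak KAM theorem in the following form \cite[Chapter 4]{Fa}. Let $\omega$ be a closed form in the class $c$. There is a Lipschitz function $u$, called a weak KAM solution, with two properties. First, the increment of $u$ along any curve is at most the action of $L-\omega+\alpha(c)$. Second, every point of $M$ is the endpoint of a curve $\gamma:(-\infty,0]\to M$ along which equality holds. Such a curve is called calibrated, and it is the projection of a trajectory $\xi$ of energy $\alpha(c)$. For $t<0$, the function $u$ is differentiable at $\gamma(t)$ and $\xi(t)=(\omega+du)(\gamma(t))$. The same formula holds at $t=0$ if $u$ is differentiable at $\gamma(0)$.

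We call a smooth one-form $\eta$ \emph{horizontal} if its graph is tangent to the horizontal spaces. In charts this means
\begin{equation}\label{hor}
\frac{\partial\eta_i}{\partial x_j}=\Theta_{ij}(x,\eta(x)).
\end{equation}
Such a form is closed, since $\Theta$ is symmetric.

\begin{lem}\label{wkam}
If $c\in\cC$, then $\eta=\omega+du$ is smooth and horizontal for every weak KAM solution $u$.
\end{lem}

\begin{proof}
Translation by $\omega$ is a symplectomorphism of $T^*M$ which preserves the fibres. It carries the canonical frames of $H(x,p+\omega)$ to those of $H$. So we may assume that $\omega=0$.

The set $\Gamma$ of trajectories of calibrated curves is compact. Summing increments of $u$ shows that it is monotone on every interval $[-T,0]$. Define
\[
\nu=e^{(w-v)\circ\eta}\,\m,
\]
and add a constant to $w$ so that $\nu$ is a probability measure. Let $\Pi$ be the law of the trajectory with $\xi(0)=\eta(x)$, where $x$ has law $\nu$. Then $\Pi$ is concentrated on $\Gamma$ and $\mu_0=\nu$.

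Apply Theorem \ref{main}(1) on $[-T,0]$ for $T>1$, taking $\tau=-1$ in its proof. The construction does not depend on $T$, so $S$ and $\ell$ are defined on $(-\infty,0)$. Put $h=\ell+v-w$. For each $t<0$, almost surely
\[
h(t)=\log\frac{d\mu_t}{d\nu}(\gamma(t)).
\]
Moreover, almost surely,
\[
h(0)\leq0,\qquad\dot h=-\tr S-Dw,\qquad\ddot h=|S|^2+\tr\R-D^2w\geq|S|^2.
\]

The energy level is compact, so Lemma \ref{bound} shows that $S$, and hence $\dot h$, is bounded on $(-\infty,-1]$. Therefore $\int_{-\infty}^{-1}|S|^2dt<\infty$. By the Cauchy--Schwarz inequality and the boundedness of $w$ on the energy level, the average of $\dot h$ over $[-T,-1]$ tends to $0$ as $T\to\infty$. Since $\dot h$ is non-decreasing, it follows that $\dot h\geq0$. Hence $h\leq0$.

This says that $\mu_t\leq\nu$. Both are probability measures, so $\mu_t=\nu$ for all $t<0$. Consequently $h\equiv0$ and $S\equiv0$ almost surely.

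The compact set $\Gamma_{-1}$ carries $\nu$, so it is all of $M$. By Lemma \ref{graph}, the form $\eta=\eta_{-1}$ is Lipschitz. Since $S(-1)=0$, it satisfies (\ref{hor}) almost everywhere. The right side of (\ref{hor}) is continuous, so $\eta$ is $C^1$. By induction it is smooth.
\end{proof}

Along any path in $M$, (\ref{hor}) is an ordinary differential equation. So two horizontal forms which agree at one point agree everywhere. Two cohomologous forms differ by an exact form, which vanishes somewhere. Hence each $c\in\cC$ contains exactly one horizontal form $\eta_c$, and $c\mapsto\eta_c(x)$ is injective for each $x$. This proves part (1) of Theorem \ref{structure}.

The graph of $\eta_c$ is invariant under the flow, because it is Lagrangian and $H\circ\eta_c=\alpha(c)$. Define a vector field and a Riemannian metric on $M$ by
\[
V_c=H_p(x,\eta_c),\qquad g_c=H_{pp}(x,\eta_c)^{-1}.
\]
Let $\nu_c$ be the normalized volume of $g_c$.

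\begin{lem}\label{killing}
The field $V_c$ is a Killing field of $g_c$. The map $c\mapsto\eta_c$ is continuous on $\cC$. The function $\alpha$ is differentiable on $\cC$, and for every closed form $\omega$,
\[
\langle[\omega],\nabla\alpha(c)\rangle=\int_M\omega(V_c)\,d\nu_c.
\]
\end{lem}

\begin{proof}
Along the graph of $\eta_c$ we have $S=0$, so $Q$ is constant. Thus the flow of $V_c$ maps the $g_c$-orthonormal basis $X(0)$ to the $g_c$-orthonormal basis $X(t)$.

Let $c_j\to c$ in $\cC$. The forms $\eta_{c_j}$ are uniformly bounded because their energies are, and by (\ref{hor}) so are their derivatives. Any uniform limit of a subsequence is horizontal and has class $c$, so it equals $\eta_c$. This proves continuity.

Since $V_c$ preserves $\nu_c$, the integral in the statement defines a class $h_c\in H_1(M;\Real)$, which is continuous in $c$. Convexity of $H$ gives
\[
(\eta_{c'}-\eta_c)(V_c)\leq\alpha(c')-\alpha(c)\leq(\eta_{c'}-\eta_c)(V_{c'}).
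\]
Integrating the first inequality against $\nu_c$ and the second against $\nu_{c'}$, we get
\[
\langle c'-c,h_c\rangle\leq\alpha(c')-\alpha(c)\leq\langle c'-c,h_{c'}\rangle.
\]
Hence $\nabla\alpha(c)=h_c$.
\end{proof}

The last step of the next proof is the splitting argument of Conner and Raymond for torus actions \cite{CR}.

\begin{lem}\label{torus}
Let $k=b_1(M)$. Then $k\leq n$, and $M$ is finitely covered by $\T^k\times W_0$ for some closed connected manifold $W_0$.
\end{lem}

\begin{proof}
We may assume that $k\geq1$. Use a basis of $H^1(M;\Z)$ to identify $H^1(M;\Real)$ and its dual with $\Real^k$. Since $\alpha$ is convex and superlinear, every vector of $\Real^k$ is a subgradient of $\alpha$ at some point. The subgradients at points outside $\cC$ form a bounded set. So we can choose $c\in\cC$ such that the coordinates of $\nabla\alpha(c)$ are rationally independent.

The closure of the flow of $V_c$ in the compact isometry group of $g_c$ is a torus $\mathcal G$. By averaging, represent the chosen basis by $\mathcal G$-invariant closed forms $\omega_1,\dots,\omega_k$. For $Y$ in the Lie algebra of $\mathcal G$, Cartan's formula shows that $\omega_i(Y)$ is constant on $M$.

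The linear map $\Lambda(Y)=(\omega_1(Y),\dots,\omega_k(Y))$ sends the lattice $\ker\exp$ into $\Z^k$. Its image is therefore a rational subspace. By Lemma \ref{killing}, the image contains $\Lambda(V_c)=\nabla\alpha(c)$, so it is all of $\Real^k$. Choose $k$ elements of the lattice with linearly independent images. They generate an action of $\T^k$ on $M$.

Integrating the $\omega_i$ from a base point defines a map $\Psi:M\to\Real^k/\Z^k$. Its differential sends the $k$ generating vector fields to linearly independent vectors. So $\Psi$ is a submersion, $k\leq n$, and the orbits are transverse to the fibres. Let $W_0$ be a component of a fibre. The action map $\T^k\times W_0\to M$ is then a local diffeomorphism between closed connected manifolds, hence a finite covering.
\end{proof}

The following argument adapts the volume comparison for bounded weights in \cite{WW}.

\begin{lem}\label{growth}
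The group $\pi_1(M)$ has polynomial growth.
\end{lem}

\begin{proof}
Lift $L$, $w$ and a Riemannian metric to the universal cover, and fix a point $x_0$ there. Let $a>0$ exceed all speeds on $\{H\leq e_0\}$. Let $T\geq2$ and $aT\leq d(x_0,y)\leq2aT$, and consider a minimizer from $x_0$ to $y$ on $[0,T]$.

Its speed is at least $a$ at some time, so its energy exceeds $e_0$. Comparison with a Riemannian geodesic bounds its action by $CT$. Hence $L\leq C$ at some time, and its energy is at most a constant $e_1$ independent of $T$ and $y$. Let $w_1$ be the maximum of $|w|$ on $\{H\leq e_1\}$.

Along this minimizer, let $\ddot Q+\R Q=0$ with $Q(0)=0$ and $\dot Q(0)=\mathrm{Id}$. Minimizers have no interior conjugate points, so $Q$ is invertible on $(0,T)$. By (\ref{riccati}) and (\ref{hyp}), the function $s=\tr(\dot QQ^{-1})$ satisfies $\dot s\leq-s^2/n-\ddot w$. Therefore
\[
\frac d{dt}(t^2s)\leq2ts-\frac{t^2s^2}n-t^2\ddot w\leq n-t^2\ddot w.
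\]
Since $t^2s\to0$ as $t\to0$, integration by parts gives
\[
t^2(s+\dot w)\leq nt+2t\,w(t)-2\int_0^tw\leq(n+4w_1)\,t.
\]
Divide by $t^2$ and integrate from $1$ to $T$. As $\det Q(1)$ is uniformly bounded, we obtain $\det Q(T)\leq CT^{n+4w_1}$.

Up to bounded factors, $\det Q(T)$ is the Jacobian of $p\mapsto\pi\Phi_{T,0}(x_0,p)$. The covectors $p$ in question lie in a fixed bounded set. By the area formula, the annulus $\{aT\leq d(x_0,\cdot)\leq2aT\}$ has volume at most $CT^{n+4w_1}$. Summing over dyadic values of $T$ shows that the universal cover has polynomial volume growth. The lemma follows from the \v Svarc--Milnor lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(2)]
The hypotheses pass to connected finite covers of $M$. By Lemma \ref{torus}, the first Betti numbers of these covers are at most $n$. Let $k$ be the largest of them. The same lemma gives a finite cover $\T^k\times W_0$ of $M$. By the choice of $k$, every connected finite cover of $W_0$ has first Betti number zero.

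By Lemma \ref{growth} and Gromov's theorem \cite{Gr}, the finitely generated group $\pi_1(W_0)\subset\pi_1(M)$ has a nilpotent subgroup of finite index. This subgroup has finite abelianization, and so it is finite. Thus the universal cover $W$ of $W_0$ is closed, and $\T^k\times W$ is the required cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(3)]
Let $b_1(M)=n$, and let $c_1,\dots,c_n$ be the coordinates of $c$ in a basis of $H^1(M;\Z)$. We first show that $\eta_c$ is smooth in $c$.

For fixed $x$, the map $c\mapsto\eta_c(x)$ is a continuous injection of $\cC$ into
\[
O_x=\{p\in T_x^*M:H(x,p)>e_0\}.
\]
It is open by invariance of domain, and proper because $H\circ\eta_c=\alpha(c)$. Both $\cC$ and $O_x$ are connected, since $n\geq2$. So the map is a homeomorphism.

Thus every $p\in O_{x_0}$ extends to a horizontal form on $M$. This form is obtained by solving (\ref{hor}) along paths, so it depends smoothly on $p$. Its derivative in a non-zero direction $\delta p$ is a closed form which solves a linear differential equation along paths. That derivative vanishes nowhere, and so it is not exact. Hence the smooth bijection $p\mapsto c$ has invertible differential, and $\eta_c(x)$ is smooth in $(c,x)$.

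The closed forms $\omega_i=\partial\eta_c/\partial c_i$ are pointwise independent and represent the chosen integral basis. Integrating them gives a covering $M\to\Real^n/\Z^n$. It induces an isomorphism on $H^1(\,\cdot\,;\Z)$, so it is a diffeomorphism.

Differentiating $H\circ\eta_c=\alpha(c)$ in $c$ gives $\omega_i(V_c)=\partial_i\alpha(c)$. So $V_c$ corresponds to the constant field $\nabla\alpha(c)$ on the torus, and its flow preserves each $\omega_i$. The forms $\partial^2\eta_c/\partial c_i\partial c_j$ are exact, say equal to $da_{ij}$. A second differentiation gives
\begin{equation}\label{second}
g_c^{-1}(\omega_i,\omega_j)+V_ca_{ij}=\partial_i\partial_j\alpha(c).
\end{equation}
By Lemma \ref{killing}, the first term is constant along each orbit of $V_c$. Hence so is $V_ca_{ij}$. Since $a_{ij}$ is bounded, $V_ca_{ij}=0$.

Now (\ref{second}) shows that the Hessian of $\alpha$ is positive definite on $\cC$. It follows that $\nabla\alpha(c)$ has rationally independent coordinates for a dense set of $c\in\cC$. For such $c$ the orbits of $V_c$ are dense, so $da_{ij}=0$. By continuity, all second derivatives of $\eta_c$ in $c$ vanish on the connected set $\cC$. Therefore
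\[
\eta_c=\eta^0+\sum_ic_i\,\omega_i,
\]
where $\eta^0$ and the $\omega_i$ do not depend on $c$. Comparing cohomology classes shows that $\eta^0=df$ for some $f$. In the coordinates on $M\cong\Real^n/\Z^n$ for which $\omega_i=dx_i$, we obtain $H(x,df(x)+c)=\alpha(c)$ for all $c\in\cC$. The covectors $df(x)+c$ fill $O_x$, and the proof is complete.
\end{proof}

\section{Finsler Manifolds}\label{FINS}

Let $F$ be a Finsler metric, smooth and strongly convex away from the zero section, and let $H_F$ be the Legendre transform of $\frac12F^2$. By \cite[Section 11]{Le}, the curvature $\R$ of $H_F$ is the Riemann curvature of $F$. Thus $\tr\R$ is the Ricci curvature, and $\tr\R-D^2v$ is the weighted curvature $\Ric_\infty$ of \cite{Oh1}. The function $H_F$ need not be smooth on the zero section. This causes no difficulty, because (\ref{hyp}) is only required at high energy.

\begin{proof}[Proof of Corollary \ref{finsler}]
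Choose a Riemannian metric with $|p|^2\leq\frac12H_F$. Let $H$ be a regularized maximum of $H_F$ and $1+|p|^2$ which equals $1+|p|^2$ near the zero section and $H_F$ outside a compact set. A regularized maximum is a smooth convex function of its two arguments, with non-negative partial derivatives that sum to one. So $H$ is smooth, $H_{pp}>0$, and $H$ is the Hamiltonian of a Tonelli Lagrangian.

For large $e_0$, condition (\ref{hyp}) holds with $w=0$ under the first assumption of the corollary and with $w=v$ under the second. Theorem \ref{structure}(2) gives the finite cover.

If $b_1(M)=n$, Theorem \ref{structure}(3) gives $M\cong\Real^n/\Z^n$ and $H_F(x,p+df(x))=\alpha(p)$ for all large $p$. By homogeneity, for $p\neq0$,
\[
H_F(x,p)=\lim_{s\to\infty}s^{-2}H_F(x,sp+df(x))=\lim_{s\to\infty}s^{-2}\alpha(sp).
\]
This does not depend on $x$, so $F$ is translation invariant.

If $M$ is aspherical, then $W$ is a closed contractible manifold, hence a point. The previous case then applies to the cover $\T^n$.
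\end{proof}

\end{document}
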